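\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\title{A short proof of Beck's localization bound for convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Beck's lower bound on the ratio of the $L^2$-norm to the $L^\infty$-norm of the first Dirichlet eigenfunction $u$ of a convex domain in $\R^n$, and hence of van den Berg's conjecture. There are two steps. An inscribed cylinder compares the eigenvalue of the domain with those of its cross-sections. The Gaussian heat kernel then bounds the supremum of $u^2$ by its integral, one variable at a time. The proof needs no log-concavity, level sets or elliptic regularity. It gives an explicit constant, and it also applies to the higher eigenfunctions.
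\end{abstract}

\section{Introduction and statement of results}

Let $\Omega\subset\R^n$, $n\geq2$, be bounded, open and convex. We write $u\in H^1_0(\Omega)$ for a positive first Dirichlet eigenfunction, extended by zero to $\R^n$, and $\la$ for its eigenvalue. Thus
\begin{align}\label{eqn:weak}
\int\nabla u\cdot\nabla v\ud x=\la\int uv\ud x\qquad\text{for all }v\in H_0^1(\Omega).
\end{align}
The ratio $\norm{u}_{L^2}^2/\norm{u}_{L^\infty}^2$ measures the volume that $u$ effectively occupies, so a lower bound on it limits how far $u$ can localize.

By the work of Chiti, \cite{Ch}, this volume is at least a dimensional multiple of $\rho^n$, where $\rho$ is the inner radius of $\Omega$. Van den Berg, \cite{vdB}, conjectured that elongating a convex domain forces a gain,
\begin{align}\label{eqn:vdB}
\norm{u}_{L^2(\Omega)}\geq c_n\left(\operatorname{diam}(\Omega)/\rho\right)^{1/6}\rho^{n/2}\norm{u}_{L^\infty(\Omega)}.
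\end{align}
Thin sectors rule out any exponent larger than $\frac16$, \cite{Kr}, \cite{vdB}. Georgiev, Mukherjee and Steinerberger, \cite{GMS}, proved \eqref{eqn:vdB} in the plane, building on results of Jerison and Grieser, \cite{Je}, \cite{GJ}. Beck, \cite{Be}, then proved a stronger inequality in every dimension.

To state it, let $K$ be a John ellipsoid of $\Omega$, meaning that $K\subset\Omega\subset nK$ when the origin is placed at the centre of $K$. We choose coordinates in which
\begin{align*}
K=\Big\{x\in\R^n:\sum_{j=1}^n(2x_j/N_j)^2<1\Big\},\qquad N_1\geq N_2\geq\cdots\geq N_n,
\end{align*}
so that the axes of $K$ have lengths $N_j$. The purpose of this paper is to give a simple proof of the following result, which is Theorem 1.1 of \cite{Be} with an explicit constant.

\begin{thm}[Beck]\label{thm:Main}
The first eigenfunction satisfies
\begin{align*}
\norm{u}_{L^2(\Omega)}\geq(6n)^{-n/2}N_n^{n/2}\prod_{j=1}^{n-1}(N_j/N_n)^{1/6}\norm{u}_{L^\infty(\Omega)}.
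\end{align*}
\end{thm}

This contains \eqref{eqn:vdB}, because $\operatorname{diam}(\Omega)\leq nN_1$ and $N_n\leq2\rho\leq nN_n$.

We will deduce Theorem \ref{thm:Main} from an inequality in which convexity plays no part. For $1\leq k\leq n$, write $x=(y,z)\in\R^k\times\R^{n-k}$. For $k<n$, let $\Omega(y)=\{z:(y,z)\in\Omega\}$ be the cross-section over $y$. With $\la_1(\cdot)$ denoting the first Dirichlet eigenvalue of an open set, define
\begin{align*}
\mu_k=\inf\left\{\la_1(\Omega(y)):y\in\R^k,\ \Omega(y)\neq\emptyset\right\}\quad\text{for }k<n,\qquad\mu_n=0,\qquad\delta_k=\la-\mu_k.
\end{align*}

\begin{thm}\label{thm:product}
Let $\Omega\subset\R^n$ be any bounded open set, and let $u\in H_0^1(\Omega)$ be any non-zero real solution of \eqref{eqn:weak}. Then each $\delta_k$ is positive, and
\begin{align*}
\norm{u}_{L^\infty(\Omega)}^2\leq(\delta_1\delta_2\cdots\delta_n)^{1/2}\norm{u}_{L^2(\Omega)}^2.
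\end{align*}
\end{thm}

It then suffices to show that $\delta_k\leq C_nN_k^{-2/3}$ when $\Omega$ is convex and $N_n=1$. Both this estimate and the idea of working with the numbers $\delta_k$ are due to Beck. He proves the estimate by a downward induction on $k$, using test functions built on cones, whose error terms require derivative bounds for the eigenfunctions of cross-sections. To pass from there to Theorem \ref{thm:Main}, he uses the log-concavity of $u$, a bound on the distance from its maximum to the boundary, interior elliptic estimates, and a second John ellipsoid for a superlevel set. Here a single inclusion of sets replaces the induction, and Theorem \ref{thm:product} replaces all of the second part.

The tools we use are classical. Inscribed rectangles were used to bound $\la$ in \cite{Kr} and \cite{vdB2}. Van den Berg, Ferone, Nitsch and Trombetti, \cite[(2.1)]{BFNT}, inscribe a cylinder over a hyperplane section, and our construction is the analogue of theirs in arbitrary codimension. Deriving a differential inequality for the integral of $u^2$ over cross-sections is Carleman's method, \cite{Ca}; see \cite{DNG} for its use with eigenfunctions. The heat kernel is a standard route from $L^2$ to $L^\infty$, \cite{Da}, and in \cite{BDDG} it is applied on horn-shaped domains at a time of order $1/\delta_1$. What we add is to use Carleman's inequality in every codimension $k$, at the time scale $1/\delta_k$, to remove only the variable $x_k$. We have not seen the resulting Theorem \ref{thm:product} elsewhere.

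In Section \ref{sec:eigenvalue} we estimate $\delta_k$, and in Section \ref{sec:L2} we prove the two theorems. Section \ref{sec:further} is not needed for these proofs. It recovers the derivative and level set estimates of \cite{Be}, and compares Theorem \ref{thm:product} with what is known in the plane.

\section{Eigenvalue bounds for the cross-sections}\label{sec:eigenvalue}

In this section we use only that $\la_1$ decreases when the set grows, that $\la_1(tA)=t^{-2}\la_1(A)$, and that $\la_1(A\times B)=\la_1(A)+\la_1(B)$.

\begin{prop}\label{prop:eigenvalue}
If $\Omega$ is convex and $N_n=1$, then $\delta_k\leq3\pi^2n^2N_k^{-2/3}$ for $1\leq k\leq n$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:eigenvalue}]
Let $Q_k\subset\R^k$ be the open cube of side $N_k/\sqrt{k}$ centred at the origin. Then $Q_k\times\{0\}\subset K\subset\Omega$ and $\la_1(Q_k)=\pi^2k^2N_k^{-2}$. In particular $\la\leq\la_1(Q_n)=\pi^2n^2$, which settles the case $k=n$.

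Let $k<n$, let $\Omega(y)$ be non-empty, and let $0<t<1$. By convexity, $\Omega$ contains the cylinder
\begin{align}\label{eqn:cylinder}
t\big(Q_k\times\{0\}\big)+(1-t)\big(\{y\}\times\Omega(y)\big)=\big(tQ_k+(1-t)y\big)\times(1-t)\Omega(y).
\end{align}
Hence
\begin{align*}
\la\leq\frac{\pi^2n^2}{t^2N_k^2}+\frac{\la_1(\Omega(y))}{(1-t)^2}.
\end{align*}
We take the infimum over $y$ and multiply by $(1-t)^2$, which lies between $1-2t$ and $1$. This gives
\begin{align*}
\la-\mu_k\leq2t\la+\frac{\pi^2n^2}{t^2N_k^2}\leq\pi^2n^2\Big(2t+\frac1{t^2N_k^2}\Big).
\end{align*}
By continuity this also holds at $t=1$, so we may choose $t=N_k^{-2/3}\in(0,1]$.
\end{proof}

\section{From the $L^2$-norm to the $L^\infty$-norm of the eigenfunction}\label{sec:L2}

Let $\Omega$ and $u$ be as in Theorem \ref{thm:product}. We connect the number $F_0=\norm{u}_{L^2(\Omega)}^2$ to the function $F_n=u^2$ through the partial integrals
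\begin{align*}
F_k(y)=\int_{\R^{n-k}}u(y,z)^2\ud z,\qquad y\in\R^k.
\end{align*}
For $1\leq k\leq n$, the function $F_k$ is non-negative, integrable and compactly supported, and integrating it in its last variable gives $F_{k-1}$.

\begin{lem}\label{lem:step}
For $1\leq k\leq n$ we have $\delta_k>0$ and $\norm{F_k}_{L^\infty}\leq\delta_k^{1/2}\norm{F_{k-1}}_{L^\infty}$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:step}]
Let $\varphi=\varphi(y)\geq0$ be smooth on $\R^k$. Taking $v=\varphi u$ in \eqref{eqn:weak}, and integrating the term $u\nabla u\cdot\nabla\varphi=\frac12\nabla(u^2)\cdot\nabla\varphi$ by parts, we obtain
\begin{align*}
\int\varphi|\nabla u|^2\ud x=\int\left(\tfrac12\Delta\varphi+\la\varphi\right)u^2\ud x.
\end{align*}
We also have $\int\varphi|\nabla_zu|^2\ud x\geq\mu_k\int\varphi u^2\ud x$. Indeed, for functions in $C_c^\infty(\Omega)$ this follows from the Rayleigh principle on each cross-section, and it passes to $u$ by density. (For $k=n$ both sides are zero.) Subtracting,
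\begin{align}\label{eqn:Carleman}
0\leq\int\varphi|\nabla_yu|^2\ud x\leq\int_{\R^k}\left(\tfrac12\Delta\varphi+\delta_k\varphi\right)F_k\ud y.
\end{align}
The choice $\varphi=1$ shows that $\delta_k>0$, since a non-zero function of compact support cannot be independent of $y$.

Now let $\varphi$ be a translate of the heat kernel $p^k_s(y)=(4\pi s)^{-k/2}e^{-|y|^2/(4s)}$. As $\Delta p_s^k=\pa_sp_s^k$, inequality \eqref{eqn:Carleman} says that at every point of $\R^k$ the quantity $e^{2\delta_ks}\,p_s^k*F_k$ is non-decreasing in $s>0$. It tends to $F_k$ almost everywhere as $s\to0$. Moreover $p_s^k(y)\leq(4\pi s)^{-1/2}p_s^{k-1}(y_1,\ldots,y_{k-1})$, and $p_s^{k-1}$ has integral $1$. Therefore, almost everywhere,
\begin{align*}
F_k\leq e^{2\delta_ks}\,p_s^k*F_k\leq\frac{e^{2\delta_ks}}{\sqrt{4\pi s}}\;p_s^{k-1}*F_{k-1}\leq\frac{e^{2\delta_ks}}{\sqrt{4\pi s}}\norm{F_{k-1}}_{L^\infty},
\end{align*}
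where $p_s^0=1$ and $p_s^0*F_0=F_0$. At $s=1/(4\delta_k)$ the constant is $(e\delta_k/\pi)^{1/2}\leq\delta_k^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:product} and \ref{thm:Main}]
Applying Lemma \ref{lem:step} for $k=1,\ldots,n$ proves Theorem \ref{thm:product}. The inequality in Theorem \ref{thm:Main} is invariant under dilations, so we may take $N_n=1$. Proposition \ref{prop:eigenvalue} gives $\delta_k^{1/2}\leq6nN_k^{-1/3}$, because $3\pi^2<36$. Hence
\begin{align*}
\norm{u}_{L^\infty(\Omega)}^2\leq(6n)^n\prod_{k=1}^{n-1}N_k^{-1/3}\norm{u}_{L^2(\Omega)}^2,
\end{align*}
which is Theorem \ref{thm:Main}.
\end{proof}

\begin{rem}\label{rem:higher}
Theorem \ref{thm:Main} holds for an eigenfunction belonging to the $m$-th eigenvalue $\la_m(\Omega)$, with the constant $(6mn)^{-n/2}$. Indeed, Theorem \ref{thm:product} already covers such eigenfunctions. By separation of variables, $\la_m(Q_k)\leq m^2\la_1(Q_k)$ and $\la_m(A\times B)\leq\la_m(A)+\la_1(B)$. So the proof of Proposition \ref{prop:eigenvalue} applies to $\la=\la_m(\Omega)$, with the same cylinder \eqref{eqn:cylinder} and with $\pi^2m^2n^2$ in place of $\pi^2n^2$.
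\end{rem}

\section{Level sets and the planar case}\label{sec:further}

We return to the first eigenfunction of a convex domain with $N_n=1$. If $w$ is a unit vector in $\R^k\times\{0\}$, then \eqref{eqn:Carleman} with $\varphi=1$ and Proposition \ref{prop:eigenvalue} give
\begin{align}\label{eqn:derivative}
\norm{\pa_wu}_{L^2(\Omega)}\leq6nN_k^{-1/3}\norm{u}_{L^2(\Omega)}.
\end{align}
This is the derivative estimate in Theorem 1.2 of \cite{Be}.

Remark 1.1 of \cite{Be} also bounds each axis of the set $D=\{u>\frac12\max u\}$. For completeness we derive this from \eqref{eqn:derivative}, using Beck's summation over level sets and his choice of the direction $w$. Here, and only here, we use that $u$ is continuous on $\R^n$ and that $\log u$ is concave in $\Omega$, the latter being a theorem of Brascamp and Lieb, \cite{BL}. In particular $D$ is convex.

\begin{prop}\label{prop:level}
If a John ellipsoid of $D$ has axes of lengths $M_1\geq\cdots\geq M_n$, then $M_k\geq c_nN_k^{1/3}$ for each $k$, where $c_n>0$ depends only on $n$.
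\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:level}]
Normalize so that $\max u=u(x_0)=1$. Log-concavity gives $\{u>2^{-i}\}\subset x_0+i(D-x_0)$ for $i\geq1$, and so
\begin{align*}
\int u^2\ud x\leq\sum_{i\geq1}4^{1-i}i^n|D|=C_n|D|.
\end{align*}
By counting dimensions, there is a unit vector $w\in\R^k\times\{0\}$ in the span of the axes of lengths $M_k,\ldots,M_n$. Chords of $D$ parallel to $w$ have length at most $nM_k$, so the projection of $D$ onto $w^\perp$ has measure at least $|D|/(nM_k)$. On each line parallel to $w$ that meets $D$, the function $u^2$ rises from $0$ to above $\frac14$ and returns to $0$. Thus, by \eqref{eqn:derivative},
\begin{align*}
\frac{|D|}{2nM_k}\leq\int|\pa_w(u^2)|\ud x\leq2\norm{u}_{L^2(\Omega)}\norm{\pa_wu}_{L^2(\Omega)}\leq12nC_nN_k^{-1/3}|D|,
\end{align*}
and the claim follows.
\end{proof}

Finally, Theorem \ref{thm:product} can give more than Theorem \ref{thm:Main}. Dropping the normalization by $K$, suppose that a convex planar domain $\Omega$ lies in the strip $\R\times(0,1)$. Suppose also that its vertical cross-sections have length at least $1-L^{-2}$ over an open interval $I$ of length $L\geq2$. When the strip is a narrowest one containing $\Omega$, the largest such $L$ is the length scale of Jerison, \cite{Je}. We have $\mu_1\geq\pi^2$, and $\Omega$ contains the rectangle $I\times(L^{-2},1-L^{-2})$, so that
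\begin{align*}
\la\leq\pi^2L^{-2}+\pi^2(1-2L^{-2})^{-2}\leq\pi^2(1+13L^{-2}).
\end{align*}
Therefore $\delta_1\leq13\pi^2L^{-2}$ and $\delta_2=\la\leq\frac{17}4\pi^2$, and Theorem \ref{thm:product} yields
\begin{align*}
\norm{u}_{L^2(\Omega)}^2\geq\frac{L}{8\pi^2}\norm{u}_{L^\infty(\Omega)}^2.
\end{align*}
The results of Grieser and Jerison, \cite{GJ}, show that $\norm{u}_{L^2(\Omega)}^2/\norm{u}_{L^\infty(\Omega)}^2$ is comparable to Jerison's $L$ (see \cite[Theorem 4.2]{Be}). Theorem \ref{thm:product} thus recovers their lower bound, and it has the correct order for every elongated convex planar domain.

\end{document}
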